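\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DR}{\operatorname{DR}}

\begin{document}

\title[Legendrian Rational SFT is determined by contact homology]{Legendrian Rational Symplectic Field Theory is determined by contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng's Legendrian Rational Symplectic Field Theory (LSFT) extends the Chekanov-Eliashberg DGA of a Legendrian knot in $\mathbb{R}^3$ by counting disks with several positive punctures. We prove that two knots have equivalent LSFT algebras if and only if their Chekanov-Eliashberg DGAs are stable tame isomorphic. The reason is that the LSFT algebra is, up to stabilization, the noncommutative equivariant de Rham algebra of the Chekanov-Eliashberg DGA. We then show that the homology of commutative LSFT over $\mathbb{C}$ is a polynomial ring in one variable over the singular cohomology of the $2$-graded augmentation variety.
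\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be an oriented Legendrian knot in $\mathbb{R}^3$ with the contact structure $\ker(dz-y\,dx)$.

Symplectic Field Theory \cite{egh} proposes a hierarchy of invariants of $\Lambda$, ordered by the complexity of the holomorphic curves they count. The first level is the Chekanov-Eliashberg differential graded algebra (DGA) $\A(\Lambda)$ \cite{chekanov,ens}, which counts disks with one positive puncture. The second is Ng's LSFT algebra $\A_{SFT}(\Lambda)$ \cite{ng}. This is a filtered curved DGA whose differential counts disks with any number of positive punctures and has a correction term from string topology. Its commutative quotient $\A^{comm}_{SFT}(\Lambda)$ is an ordinary DGA. Sivek \cite{sivek} proved a van Kampen theorem for $\A(\Lambda)$, and Wlodek \cite{wlodek} recently proved one for $\A^{comm}_{SFT}(\Lambda)$ over $\mathbb{Z}_2$.

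The basic question about LSFT is whether it distinguishes more knots than the Chekanov-Eliashberg DGA. Ng showed that it gives nothing new for stabilized knots \cite[Appendix B]{ng}. To our knowledge the general case has remained open. We settle it over any commutative coefficient ring $\kk$, including $\mathbb{Z}$ and $\mathbb{Z}_2$.

\begin{Th}\label{thm:rigid}
Two Legendrian knots have equivalent LSFT algebras, in the sense of \cite{ng}, if and only if their fully noncommutative Chekanov-Eliashberg DGAs are stable tame isomorphic.
\end{Th}

This comes from a formula for LSFT. Given a DGA $(\A,\partial)$, freely adjoin a differential form $Ds$ for each generator $s$, together with one more variable $u$ of degree $-2$. Complete with respect to the new variables and set
\[ ds=\partial s+Ds,\qquad d(Ds)=[u,s]-D(\partial s),\qquad du=0. \]
The result is a curved DGA $\DR(\A)$ with curvature $u$.

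\begin{Th}\label{thm:model}
After adjoining finitely many canceling pairs of generators of filtration degree one to each side, $\A_{SFT}(\Lambda)$ and $\DR(\A(\Lambda))$ are related by a gauge change and a basis change which induce the identity on $\A(\Lambda)$.
\end{Th}

Thus a change of variables removes the string differential and every disk with more than one positive puncture. The formula also computes commutative LSFT for all knots. Let $X(\Lambda)$ be the complex affine variety of $2$-graded augmentations, that is, of unital algebra maps $\epsilon:\A(\Lambda)\to\C$ which vanish in odd degrees and satisfy $\epsilon\circ\partial=0$.

\begin{Th}\label{thm:comm}
For $\kk=\C$ there is an isomorphism of graded algebras
\[ H_*\big(\A^{comm}_{SFT}(\Lambda)\big)\cong H^{-*}\big(X(\Lambda);\C\big)\otimes\C[u], \]
where $u$ has degree $-2$ and is the class of the curvature.
\end{Th}

Informally, the theories are related as follows:
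\[\begin{tikzcd}[row sep=1cm,column sep=3.4cm]
\text{CE DGA}\arrow[r,"\text{noncommutative forms}"]\arrow[d,"\text{abelianize}"'] & \text{LSFT}\arrow[d,"\text{abelianize}"]\\
\text{augmentation variety}\arrow[r,"\text{de Rham cohomology}"] & \text{commutative LSFT}
\end{tikzcd}\]

As in \cite{ng}, all LSFT algebras here are completed in the $p$ variables. Ng's equivalences need not preserve the SFT bracket, and we do not claim that ours do. In particular, we do not decide whether $\A(\Lambda)$ determines the $L_\infty$ structure of \cite{nglinfty} or the annulus invariant of \cite{dukic}.

The proof builds on several earlier ideas. For an algebra without differential, $\DR(\A)$ is the completion of the extended de Rham algebra of Ginzburg and Schedler \cite{gs}. Our geometric input is Sabloff's displaced two-copy argument \cite{sabloff,ees}, with the disk analysis of \cite{mishachev,nrssz}. Bimodule forms of Sabloff duality are due to Legout \cite{legout} for the DGA of a Legendrian sphere, and to Chen \cite{chen} and Ma and Sabloff \cite{masabloff} for augmentation categories. The closest of these is Chen's work, which extracts the duality map from the LSFT algebra. We go in the opposite direction and recover the whole LSFT algebra from duality. For this we need duality over $\A(\Lambda)$ itself, with signs, and as a simple homotopy equivalence, so we prove it in that form.

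Sections \ref{sec:ce} and \ref{sec:lsft} review the two invariants and show that $\A(\Lambda)$ determines the linear part of LSFT. Section \ref{sec:dr} gives a criterion for a curved DGA to be a de Rham algebra, and Section \ref{sec:duality} verifies it for LSFT. Theorems \ref{thm:rigid} and \ref{thm:model} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:comm} in Section \ref{sec:comm}. Section \ref{sec:examples} contains examples.

\section{Chekanov-Eliashberg DGA}\label{sec:ce}

This section fixes conventions and introduces the class of bimodules that we use. Algebras are unital $\mathbb{Z}$-graded $\kk$-algebras. Commutators and derivations carry Koszul signs. Completions are formed separately in each degree unless we say otherwise.

\subsection{Admissible disks}

Let $L$ be the Lagrangian projection of $\Lambda$, assumed generic, with crossings numbered $1,\dots,n$ by increasing height of the Reeb chord. Choose base points $*$ and $\bullet$, with $*$ immediately preceding $\bullet$.

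A quadrant at a crossing is \emph{positive} if its boundary, traversed with the quadrant on the left, passes from the understrand to the overstrand. At crossing $i$, label the positive quadrants $p_i$ and the negative quadrants $q_i$. If $\theta$ is a continuous lift of the tangent angle of $L$ on $\Lambda\smallsetminus\{*\}$, then
\[ |q_i|=\Big\lfloor\frac{\theta(\text{under})-\theta(\text{over})}{\pi}\Big\rfloor,\qquad |p_i|=-1-|q_i|,\qquad |t|=-2\operatorname{rot}(\Lambda). \]

\begin{Def}
An \emph{admissible disk} $f$ is an orientation preserving immersed polygon with boundary on $L$, each of whose corners covers one quadrant, taken up to reparametrization. Orient its boundary counterclockwise, and let $z$ be a boundary point which is not a corner and does not map to $*$.
\begin{itemize}
\item $o(z)$ is $+1$ if the boundary orientation at $z$ agrees with that of $\Lambda$, and $-1$ otherwise.
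\item $w(f,z)$ is the word read by going once around the boundary from $z$, recording the label of each corner and $t^{\pm1}$ at each passage through $*$.
\item For a corner $c$ with label $s$, let $c^+$ be a point just after $c$, and define $w_c$ by $w(f,c^+)=w_c\,s$.
\item The sign of a corner is the value of $o$ on the adjacent side which lies on the understrand. The product of all the corner signs is $\sigma(f)$.
\end{itemize}
\end{Def}

The resulting signs of disks are those of \cite{ng}, up to replacing $(p_i,q_i)$ by $(-p_i,-q_i)$ at some crossings.

\begin{Lemma}[Section 2.3 in \cite{ng}]\label{lem:disks}
Let $f$ be an admissible disk.
\begin{enumerate}
\item The total height of its positive corners exceeds that of its negative corners. In particular, $f$ has a positive corner.
\item The word $w(f,z)$ has degree $-2$.
\item At a corner labeled $s$, the product of the values of $o$ on the two adjacent sides is $(-1)^{|s|}$.
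\end{enumerate}
\end{Lemma}

\subsection{The differential and its invariance}

A \emph{free DGA} will mean a DGA $\A=\kk\langle q_1,\dots,q_n,t^{\pm1}\rangle$ with $|t|$ even and $\partial t=0$. The variable $t$ does not commute with the $q_i$. We call $\A$ \emph{triangular} if $\partial q_i$ involves only $t^{\pm1},q_1,\dots,q_{i-1}$.

\begin{Def}
The \emph{Chekanov-Eliashberg DGA} $\A(\Lambda)$ is the free DGA with
\[ \partial q_i=\sum o(c^+)\,\sigma(f)\,w_c, \]
summed over admissible disks whose only positive corner $c$ is labeled $p_i$.
\end{Def}

It is triangular by Lemma \ref{lem:disks}(1). The same definition applies to a link, with a base point and a variable $t_i$ for each component. Multiplying generators by signs converts this sign rule to that of \cite{ens}; see \cite[Appendix A]{ng} and \cite[Remark 2.17]{nglinfty}.

An \emph{elementary change of generators} replaces one $q_j$ either by $\mu t^aq_jt^b$ with $\mu\in\kk^\times$, or by $q_j+v$, where $|v|=|q_j|$ and $v$ does not involve $q_j$. The first kind may alter the degree of $q_j$ by a multiple of $|t|$, as happens when $*$ is moved. Two generators of the same degree can be interchanged by elementary changes. A \emph{stabilization} adjoins generators $a,b$ with $\partial a=b$. Two free DGAs are \emph{stable tame isomorphic} if they differ by elementary changes after both have been stabilized finitely many times.

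For a link, say that a chord has type $(i,j)$ if its overstrand is on component $i$ and its understrand is on component $j$, and give $t_i^{\pm1}$ type $(i,i)$. A word has type $(i,j)$ if the types of its letters form a path from $i$ to $j$.

\begin{Th}[\cite{chekanov,ens}; see \cite{mishachev,ngres,nr} for links and noncommuting $t_i$]\label{thm:inv}
A generic Legendrian isotopy changes the DGA by finitely many elementary changes, stabilizations and destabilizations. A generator of type $(i,j)$ is always replaced by a combination of words of type $(i,j)$. The two generators in a stabilization or destabilization have the type of the two chords being created or canceled.
\end{Th}

\subsection{Based bimodules}

We borrow some language from simple homotopy theory. A \emph{based bimodule} is a dg bimodule over free DGAs which is free as a graded bimodule, with a chosen finite homogeneous basis. The algebras acting on the two sides may differ. An \emph{elementary change of basis} replaces one basis element $e$ by $\mu t^aet^b$, or adds to $e$ an element of degree $|e|$ in the bimodule spanned by the other basis elements. We write $N\approx N'$ if $N$ becomes $N'$ after such changes. For example, this holds if some isomorphism of dg bimodules $N\to N'$ has a unitriangular matrix.

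\begin{Def}
A based bimodule is \emph{trivial} if its basis consists of pairs $a,b$ with $da=b$. A based bimodule $N$ is \emph{collapsible} if $N\oplus T\approx T'$ for some trivial $T$ and $T'$.
\end{Def}

\begin{Lemma}\label{lem:collapse}
Collapsible bimodules are contractible, and they remain collapsible after extending scalars along DGA maps fixing $t$. If part of the basis of $N$ spans a collapsible subcomplex with trivial quotient, then $N$ is collapsible.
\end{Lemma}

\begin{proof}
A summand of a contractible bimodule is contractible. Extension of scalars preserves trivial bimodules and elementary changes. For the last claim, replace $b$ by $da$ for each pair $a,b$ of the quotient. This splits $N$ as the sum of the subcomplex and a trivial bimodule.
\end{proof}

\section{Legendrian Rational Symplectic Field Theory}\label{sec:lsft}

Here we recall Ng's invariant, in a setting where the numbers of $p$ and $q$ variables may differ. We then study its linear part.

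\subsection{Thickenings and equivalence}

\begin{Def}
A \emph{thickening} of a free DGA $\A$ is a triple $(\B,d,F)$ of the following form.
\begin{itemize}
\item $\B$ is obtained by freely adjoining finitely many graded \emph{$p$-generators} to $\A$ and completing. The filtration $\F^k$ consists of series of words with at least $k$ $p$-generators.
\item $d$ is a filtered derivation of degree $-1$ inducing $\partial$ on $\B/\F^1=\A$.
\item The \emph{curvature} $F\in\F^1$ has degree $-2$ and satisfies $dF=0$ and $d^2=[F,\cdot]$.
\end{itemize}
The \emph{linear part} of $\B$ consists of the dg $\A$-bimodule $M(\B)=\F^1/\F^2$, based by the $p$-generators, and the class $F_1\in M(\B)$ of $F$.
\end{Def}

There are three operations on thickenings \cite[Section 2.2]{ng}.
\begin{enumerate}
\item A \emph{basis change} is a finite sequence of the following replacements: an elementary change of the generators of $\A$; an elementary change of the basis of $M(\B)$, performed on the $p$-generators; adding an element of $\F^1$ to $t$ or to some $q_j$; adding an element of $\F^2$ to a $p$-generator. An added element must have the degree of the generator.
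\item A \emph{gauge change} replaces $(d,F)$ by $(d+[\alpha,\cdot],\,F+d\alpha+\alpha^2)$, where $\alpha\in\F^1$ has degree $-1$.
\item A \emph{$q$-stabilization} (respectively, \emph{$p$-stabilization}) of degree $i$ adjoins two $q$-generators (respectively, $p$-generators) $a,b$ with $|a|=i$, $da=b$ and $db=[F,a]$.
\end{enumerate}

We write $\B\cong\B'$ if $\B$ and $\B'$ differ by basis changes and gauge changes. This relation survives applying the same stabilization to both sides, since after a gauge change one can replace $b$ by $b+[\alpha,a]$. For a trivial bimodule $T$, let $\B\langle T\rangle$ be the result of one $p$-stabilization for each pair in $T$.

A \emph{morphism} of thickenings is a filtered graded algebra map which respects $d$ and $F$ after a gauge change of the target. It is \emph{strict} if no gauge change is needed. The inclusion $\B\to\B\langle T\rangle$ and the projection $\B\langle T\rangle\to\B$ are strict morphisms.

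A \emph{paired stabilization} is a $q$-stabilization $dq_a=q_b$ of degree $i$ together with a $p$-stabilization $dp_b=p_a$ of degree $-i$. Ng's \emph{equivalence} is the relation generated by $\cong$ and paired stabilizations. Reducing modulo $\F^1$ turns an equivalence into a stable tame isomorphism.

\subsection{The LSFT algebra}

\begin{Th}[Section 2.3 in \cite{ng}]\label{thm:ng}
There is a thickening $\A_{SFT}(\Lambda)$ of $\A(\Lambda)$ with $p$-generators $p_1,\dots,p_n$ and $d=d_{SFT}+\delta_{str}$. The string differential satisfies $\delta_{str}(\F^k)\subset\F^{k+1}$, and
\[ d_{SFT}\,q_i=\sum_{c=p_i}o(c^+)\sigma(f)w_c,\qquad d_{SFT}\,p_i=-\sum_{c=q_i}o(c^+)\sigma(f)w_c,\qquad d_{SFT}\,t=0. \]
The sums run over admissible disks $f$ with a corner $c$ carrying the indicated label. The curvature is
\[ F=\eta\sum\sigma(f)\,w(f,z), \]
summed over admissible disks $f$ with a boundary point $z$ mapping to $\bullet$. Here $\eta=\pm1$ is an overall sign fixed by the conventions.
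\end{Th}

We will need nothing else about $\delta_{str}$. The linear part of $\A_{SFT}(\Lambda)$ is given by the formulas for $d_{SFT}\,p_i$ and $F$, restricted to disks with exactly one positive corner.

\subsection{The linear part is determined by $\A(\Lambda)$}

From now on, $s$ ranges over $t,q_1,\dots,q_n$ unless it denotes the label of a corner. Let $\Omega$ be the free $\A$-bimodule on symbols $\bar s$ with $|\bar s|=|s|$. Extend $s\mapsto\bar s$ to a degree zero derivation $a\mapsto\bar a$, and give $\Omega$ the differential $\bar s\mapsto\overline{\partial s}$.

Let $M=M(\A_{SFT}(\Lambda))$. The complex $M\otimes_{\A\otimes\A^{op}}\Omega$ is spanned by words with one $p$ and one barred letter, modulo graded cyclic permutation. Each of its elements has a unique expression
\begin{equation}\label{eq:unique}
\sum_jm_j\,\bar q_j+m\,t^{-1}\bar t,\qquad m_j,m\in M.
\end{equation}
Put $\lambda=\sum_ip_i\bar q_i$. This is the Liouville form of noncommutative symplectic geometry \cite{kontsevich}.

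\begin{Lemma}\label{lem:liouville}
$d\lambda=\eta F_1t^{-1}\bar t$.
\end{Lemma}

\begin{proof}
After a cyclic permutation,
\[ d\lambda=\sum_j(dp_j)\,\bar q_j+\sum_i\overline{\partial q_i}\;p_i. \]
By Lemma \ref{lem:disks}(2) and (3), the cyclic word $o(z)\sigma(f)w(f,z)$ does not depend on $z$. The second sum is obtained from these cyclic words, for the disks with one positive corner, by barring one letter $q_j$ or $t^{\pm1}$ in every possible way.

Barring a corner $c$ labeled $q_j$ gives $o(c^+)\sigma(f)w_c\bar q_j$. These terms cancel the first sum.

Each passage through $*$ is adjacent to a passage $z$ through $\bullet$. If $o(z)=1$, then $w(f,z)$ ends with the letter $t$ in question, and barring it gives $\sigma(f)w(f,z)t^{-1}\bar t$. If $o(z)=-1$, then $w(f,z)$ begins with the letter $t^{-1}$ in question. Since $\overline{t^{-1}}=-t^{-1}\bar t\,t^{-1}$, we get $\sigma(f)t^{-1}\bar t\,w(f,z)$, which is cyclically the same expression. These terms add up to $\eta F_1t^{-1}\bar t$.
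\end{proof}

\begin{Prop}\label{prop:linear}
Suppose $\A(\Lambda)$ and $\A(\Lambda')$ are stable tame isomorphic. Then $\A_{SFT}(\Lambda)$ and $\A_{SFT}(\Lambda')$ are equivalent to thickenings $\B$ and $\B'$ of the same triangular DGA, such that $M(\B)=M(\B')$ as based bimodules and $F_1-F_1'$ is a boundary. Moreover, $\B$ is obtained from $\A_{SFT}(\Lambda)$ by paired stabilizations and sign changes of $p$-generators.
\end{Prop}

\begin{proof}
Consider the following property of a thickening with generators paired as $q_i,p_i$:
\begin{equation}\label{eq:star}
d\lambda=\eta\,G\,t^{-1}\bar t\quad\text{for some $G$ such that $G-F_1$ is a boundary.}
\end{equation}
It holds for both knots by Lemma \ref{lem:liouville}. It survives a paired stabilization, once $p_b$ is multiplied by $(-1)^{|q_a|}$, because $p_a\bar q_a+(-1)^{|q_a|}p_b\bar q_b$ is a cycle.

It also survives an elementary change of the $q$'s, provided we make the dual change of the $p$'s. If $q_j$ becomes $\mu t^aq_jt^b$, replace $p_j$ by $\mu^{-1}t^{-b}p_jt^{-a}$. If $q_j$ becomes $q_j+v$, write
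\[ p_j\bar v=\sum_{i\ne j}m_i\bar q_i+m\,t^{-1}\bar t,\qquad m_i\in\A p_j\A, \]
and replace $p_i$ by $p_i-m_i$ for $i\neq j$. In both cases $\lambda$ changes by a term $m\,t^{-1}\bar t$, so $G$ changes by $\eta\,dm$.

Now stabilize both algebras and perform elementary changes on the second until the two DGAs coincide. By uniqueness in \eqref{eq:unique}, equation \eqref{eq:star} determines every $dp_j\in M$, and also $G$, from $\partial$. Hence these are the same on both sides.
\end{proof}

\section{The de Rham algebra}\label{sec:dr}

In this section $\A$ is any triangular free DGA. We construct $\DR(\A)$ and give a criterion for recognizing it.

\subsection{Definition and universal property}

\begin{Def}
$\DR(\A)$ has $p$-generators $u$ and $Ds$, where $|u|=-2$ and $|Ds|=|s|-1$. Extend $s\mapsto Ds$ to a derivation $D:\A\to\DR(\A)$ of degree $-1$, and set
\[ ds=\partial s+Ds,\qquad d(Ds)=[u,s]-D(\partial s),\qquad du=0. \]
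\end{Def}

\begin{Lemma}\label{lem:universal}
$\DR(\A)$ is a thickening of $\A$ with curvature $u$. If $\B$ is a thickening of $\A'$ and $\iota:\A\to\B$ is a graded algebra map inducing a DGA map $\A\to\A'$, then
\[ u\mapsto F,\qquad Ds\mapsto d\iota(s)-\iota(\partial s) \]
extends $\iota$ to a strict morphism $\DR(\A)\to\B$.
\end{Lemma}

\begin{proof}
We have $da=\partial a+Da$ for all $a\in\A$, so $d^2s=[u,s]$. The derivation $d^2-[u,\cdot]$ therefore vanishes on $\A$ and on $u$. It commutes with $d$, so it also vanishes on $Ds=ds-\partial s$.

The extension of $\iota$ is filtered, and it commutes with $d$ on $\A$ and on $u$ by construction. It then commutes with $d$ on $Ds=ds-\partial s$, since it sends $d^2s=[u,s]$ to $[F,\iota(s)]=d^2\iota(s)$.
\end{proof}

Write $P=M(\DR(\A))$. For a thickening $\B$ of $\A$, apply the lemma to the inclusion $\A\subset\B$ and take linear parts. This gives a chain map of bimodules
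\[ \kappa_\B:P\to M(\B),\qquad \kappa_\B(u)=F_1,\qquad \kappa_\B(Ds)=ds-\partial s \bmod \F^2. \]

\subsection{Mapping cones}

Let $\phi:P\to M$ be a degree zero chain map of based $\A$-bimodules. Its mapping cone $C(\phi)$ is obtained from $M$ by adding basis elements $y$ and $\bar s$, the suspensions of $u$ and $Ds$, with
\begin{equation}\label{eq:cone}
dy=\phi(u),\qquad d\bar s=\overline{\partial s}-[y,s]+\phi(Ds).
\end{equation}
Here $|y|=-1$. For a bimodule map $\phi$, these formulas give $d^2=0$ exactly when $\phi$ is a chain map.

The next proposition is the reason that we never have to compute $\kappa_\B(Ds)$.

\begin{Prop}\label{prop:unipotent}
Let $\phi,\phi':P\to M$ be degree zero chain maps of bimodules. If $C(\phi)$ is contractible and $\phi'(u)-\phi(u)$ is a boundary, then $C(\phi')\approx C(\phi)$.
\end{Prop}

\begin{proof}
Put $s_0=t$ and $s_j=q_j$ for $j\geq1$. Let $\A_j$ be the subalgebra generated by $t^{\pm1},q_1,\dots,q_j$, and let $\A_{-1}=\kk$. By triangularity,
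\[ R_j=\A\,u\,\A_j\oplus\bigoplus_{0\le i\le j}\A\,(Ds_i)\,\A_j\qquad(-1\le j\le n) \]
is a subcomplex of $P$, and $R_n=P$.

We first show that $P/R_j$ is acyclic. The kernel of multiplication $\A_j\otimes\A_j\to\A_j$ is the target of the universal derivation of $\A_j$ \cite{cq}. It is therefore the free bimodule on the elements $1\otimes s_i-s_i\otimes1$. Thus the sequence
\[ 0\to\bigoplus_{i\le j}\A_j(Ds_i)\A_j\xrightarrow{\ Ds\mapsto[u,s]\ }\A_j\,u\,\A_j\xrightarrow{\ u\mapsto1\ }\A_j\to0 \]
is exact. It splits as a sequence of left modules, so it stays exact after applying $\A\otimes_{\A_j}(\cdot)$. The complex $R_j$ is the cone of the resulting injection. Hence $u\mapsto1$, $Ds\mapsto0$ defines a quasi-isomorphism $R_j\to\A$ of degree $2$. These maps are compatible with the inclusions $R_j\subset P$, so $P/R_j$ is acyclic.

Since $C(\phi)$ is contractible, $\phi$ has a homotopy inverse $\chi$. Let $\nu=\chi(\phi'-\phi)$, so that $\phi'$ is homotopic to $\phi(1+\nu)$. We change $\nu$ by homotopies until
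\begin{equation}\label{eq:nu}
\nu(u)=0,\qquad\nu(Ds_j)\in R_{j-1}\quad(0\le j\le n).
\end{equation}
By hypothesis $\nu(u)=dk$ for some $k$. Subtract $dK+Kd$ from $\nu$, where $K$ is the degree one bimodule map sending $u$ to $k$ and the other basis elements to zero. Then $\nu(u)=0$.

Suppose that \eqref{eq:nu} holds for all indices less than $j$. As $\partial s_j\in\A_{j-1}$, we have
\[ d\nu(Ds_j)=-\nu(D\partial s_j)\in R_{j-1}. \]
Acyclicity of $P/R_{j-1}$ gives $\nu(Ds_j)=r+dk$ with $r\in R_{j-1}$. Subtract $dK+Kd$, where now $K$ sends $Ds_j$ to $k$ and the other basis elements to zero. This leaves $\nu$ unchanged on the earlier basis elements and makes $\nu(Ds_j)=r$, which completes the induction.

By \eqref{eq:nu}, $1+\nu$ is a unitriangular automorphism of $P$, so $C(\phi(1+\nu))\approx C(\phi)$. A homotopy between two maps gives a unitriangular isomorphism of their cones, so also $C(\phi')\approx C(\phi(1+\nu))$.
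\end{proof}

\subsection{Recognizing the de Rham algebra}

Let $T_0$ be the trivial bimodule with a pair $a_s,b_s$ for each $s$ and one more pair $a_u,b_u$, where $|a_s|=|s|$ and $|a_u|=-1$. It depends only on $\A$.

\begin{Prop}\label{prop:recognize}
Let $\B$ be a thickening of $\A$, and suppose that $C(\kappa_\B)\oplus T\approx T'$ with $T$ and $T'$ trivial. Then
\[ \B\langle T_0\oplus T\rangle\cong\DR(\A)\langle T'\rangle \]
by a gauge change and a basis change which induce the identity on $\A$.
\end{Prop}

\begin{proof}
Let $(\widetilde\B,d',F')$ be the result of the gauge change $\alpha=-a_u$ on $\B\langle T_0\oplus T\rangle$. This does not affect the differential on $\F^1/\F^2$. Define $\iota:\A\to\widetilde\B$ by $\iota(s)=s-a_s$. The element $t-a_t$ is invertible because $\widetilde\B$ is complete. Let $\Phi:\DR(\A)\to\widetilde\B$ be the strict morphism given by Lemma \ref{lem:universal}.

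Identify $a_s$ with $\bar s$ and $a_u$ with $y$. Modulo $\F^2$ we have $\iota(a)\equiv a-\bar a$ for $a\in\A$, and hence
\begin{equation}\label{eq:Phi}
\Phi(u)\equiv\kappa_\B(u)-b_u,\qquad \Phi(Ds)\equiv\overline{\partial s}-[y,s]+\kappa_\B(Ds)-b_s.
\end{equation}
It follows that replacing $b_u$, $b_s$ and $s$ by $\Phi(u)$, $\Phi(Ds)$ and $\iota(s)$ is a basis change. After it, $\Phi$ identifies $\DR(\A)$ with the closed subalgebra on a subset of the generators. This subalgebra is preserved by $d'$ and contains $F'$.

The remaining generators are $y$, the $\bar s$, the $p$-generators of $\B$, and the basis of $T$. They form a basis of $M(\widetilde\B)/\Phi(P)$. Comparing \eqref{eq:Phi} with \eqref{eq:cone}, we see that this quotient is $C(\kappa_\B)\oplus T$. Perform on the remaining generators the elementary changes that turn it into $T'$. They now come in pairs $e,e'$ with
\[ d'e\equiv e'\pmod{\Phi(P)+\F^2}. \]
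Replacing each $e'$ by $d'e$ is again a basis change, and $d'(d'e)=[F',e]$. In these generators $\widetilde\B$ is $\DR(\A)\langle T'\rangle$.
\end{proof}

\section{Duality}\label{sec:duality}

Let $\A=\A(\Lambda)$, $M=M(\A_{SFT}(\Lambda))$ and $\kappa=\kappa_{\A_{SFT}(\Lambda)}$. The goal of this section is the following form of Sabloff duality.

\begin{Th}\label{thm:duality}
The cone $C(\kappa)$ is collapsible.
\end{Th}

\subsection{The two-copy}

Let $\Lambda^2=\Lambda$. Let $\Lambda^1$ be the push-off of $\Lambda$ by the $1$-jet of a small Morse function with two critical points, translated in the $z$ direction until it lies entirely above $\Lambda^2$. The projections $L^1$ and $L^2$ cross at the two critical points, which we call $x$ and $y$. Choose the function so that $*$, $x$ and $y=\bullet$ occur consecutively along $\Lambda$, and so that $L^1$ lies to the left of $L^2$ along the long arc from $y$ to $x$. Give both components the base point $*$. Then each has DGA $\A$.

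Let $O$ and $U$ be the overstrand and understrand at crossing $i$ of $L$. This crossing splits into four. Two are \emph{pure} copies of $q_i$. The other two are the \emph{mixed} chords
\[ \tilde q_i=O^1\cap U^2,\qquad\tilde p_i=U^1\cap O^2. \]
The chords $x$ and $y$ are also mixed, and $L^1$ is the overstrand at every mixed chord. With nearby angle functions on the two components,
\[ |\tilde q_i|=|q_i|,\qquad|\tilde p_i|=|p_i|,\qquad|x|=0,\qquad|y|=-1. \]

Each quadrant at the four crossings inherits a label $p_i$ or $q_i$ from $L$. The positive quadrants are those labeled $p_i$, except at $\tilde p_i$, where they are those labeled $q_i$. At $x$ the narrow quadrants are positive and the wide ones are negative. At $y$ it is the other way around.

There are no chords of type $(2,1)$, so a word of type $(1,2)$ contains exactly one mixed chord. These words span a based $\A$-bimodule $N$, whose basis is the set of mixed chords.

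\begin{Lemma}\label{lem:displace}
$N$ is collapsible.
\end{Lemma}

\begin{proof}
Translate $\Lambda^1$ along the first coordinate axis until the two projections are disjoint, and perturb this Legendrian isotopy slightly to make it generic. Throughout, $\Lambda^1$ stays above $\Lambda^2$, so $N$ is defined at each generic time. At the end, $N=0$.

Consider the steps in Theorem \ref{thm:inv}. Changing a pure generator does not alter $N$. Changing a mixed generator is an elementary change of basis. A pure stabilization or destabilization extends scalars along an inclusion or a projection, and a mixed one adds or removes a trivial summand. Each step and its inverse preserve collapsibility, by the definition and Lemma \ref{lem:collapse}.
\end{proof}

\subsection{Thin and thick disks}

\begin{Lemma}[cf.\ \cite{mishachev,sabloff}]\label{lem:thick}
Every admissible disk for $\Lambda^1\cup\Lambda^2$ is of one of two kinds.
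\begin{enumerate}
\item A \emph{thin} disk is a strip between $L^1$ and $L^2$. Each of its two ends is either a narrow corner at $x$ or $y$, or a short transverse side with two corners.
\item A \emph{thick} disk collapses to an admissible disk $f$ for $\Lambda$. Thick disks correspond bijectively to such $f$ with a labeling of the boundary by $1$ and $2$. The label may change at corners of $f$, from $1$ to $2$ at $x$, and from $2$ to $1$ at $y$, but nowhere else.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cover $L$ by small boxes in which $L^1\cup L^2$ consists of straight lines: two parallel pairs at a crossing of $L$, two intersecting lines at $x$ and at $y$, and one parallel pair elsewhere. Since all corners are convex, each piece of a disk over a box is a convex region cut out by some of these lines.

Call a piece thin if it is confined between two parallel lines or is a narrow quadrant at $x$ or $y$. A thin piece can be glued only to other thin pieces. So either the whole disk consists of thin pieces, which gives (1), or it has none. In the latter case every piece is a whole box, one side of a line, a quadrant at one of the four crossings, or a wide quadrant at $x$ or $y$. Collapsing $L^1$ onto $L^2$ produces $f$. Conversely, $f$ and the labeling determine these pieces uniquely.
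\end{proof}

\subsection{The two-copy is a mapping cone}

\begin{Prop}\label{prop:twocopy}
$N\approx C(\psi)$ for a chain map $\psi:P\to M$ with $\psi(u)=\eta F_1$.
\end{Prop}

\begin{proof}
A disk contributing to the differential of $N$ has one positive mixed corner, its \emph{input}, and one negative mixed corner, its \emph{output}. Its other corners are pure and negative, hence labeled by $q$'s.

At a transverse end of a thin disk, one corner is pure, the other is mixed, and their labels are opposite. So the mixed corner is labeled by a $p$. A thin disk therefore has input $x$ or some $\tilde q_i$, and output $y$ or some $\tilde p_j$.

A thick disk cannot have input $x$ or output $y$. Its corner signs agree with those of the collapsed disk $f$, with two exceptions. A corner at $x$ or $y$ contributes an extra factor, the value of $o$ there. At a chord $\tilde p_i$ the understrand has been exchanged, so by Lemma \ref{lem:disks}(3) the sign of a corner labeled $s$ is multiplied by $(-1)^{|s|}$.

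We use the basis of $N$ consisting of $y$ and
\[ p_i=(-1)^{|p_i|}\tilde p_i,\qquad\bar q_i=\tilde q_i,\qquad\bar t=tx. \]

\begin{enumerate}
\item \emph{Input $\tilde p_j$ or $y$.} The disk is thick. Since $f$ must have a positive corner, the output is some $\tilde p_i$, and this is the only positive corner of $f$. An input $\tilde p_j$ is a corner $c$ of $f$ labeled $q_j$, and the sign of the disk is $(-1)^{|q_j|+|p_i|}o(c^+)\sigma(f)$. An input $y$ is a passage $z$ through $\bullet$, and the sign is $(-1)^{|p_i|}o(z)^2\sigma(f)$. Since $|p_j|+|q_j|=-1$, comparison with Theorem \ref{thm:ng} shows that the $p_i$ span a subcomplex equal to $M$, and that $\partial y=\eta F_1$.

\item \emph{Input $x$, output $y$.} There are two thin bigons, and in each the two corner signs are equal. The short one leaves $x$ in the positive direction and contributes $y$. The long one leaves $x$ in the negative direction and contributes $-t^{-1}yt$. Hence $\partial\bar t\equiv-[y,t]$ modulo $M$.

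\item \emph{Input $\tilde q_i$, output $y$.} Such a disk is a strip along the long arc from $y$ to crossing $i$. Its boundary runs out along $L^2$ with $o=1$ and back along $L^1$ with $o=-1$. The corner at $y$ has sign $1$. Let $o'$ be the value of $o$ on the transverse side. There are exactly two such strips.

The first arrives along $O$ and is cut off by $U^2$. Its word is $yq_i$. The side following the input has $o=-1$, and the corners $\tilde q_i$ and $q_i$ both have sign $o'$. It contributes $-yq_i$.

The second arrives along $U$ and is cut off by $O^1$. Its word is $q_iy$. The side following the input has $o=o'$, and the corners $\tilde q_i$ and $q_i$ have signs $1$ and $-1$. Lemma \ref{lem:disks}(3) at the corner $q_i$ gives $-o'=(-1)^{|q_i|}$, so it contributes $(-1)^{|q_i|}q_iy$.

The total is $-[y,q_i]$.

\item \emph{Input $\tilde q_i$, output $\tilde q_j$ or $x$.} The disk is thick, and $f$ is one of the disks counted by $\partial q_i$. An output $\tilde q_j$ replaces one letter $q_j$ in its word by $\bar q_j$. An output $x$ replaces one letter $t$ by $tx=\bar t$, or one letter $t^{-1}$ by $-xt^{-1}=\overline{t^{-1}}$. The total is $\overline{\partial q_i}$.
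\end{enumerate}

All other disks have input $x$ or $\tilde q_i$ and output some $\tilde p_j$. Define $\psi(Ds)\in M$ to be their contribution to $\partial\bar s$, and put $\psi(u)=\eta F_1$. Then the differential of $N$ is given by \eqref{eq:cone}. Since it squares to zero, $\psi$ is a chain map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
By Lemma \ref{lem:displace} and Proposition \ref{prop:twocopy}, the cone $C(\eta\psi)\approx C(\psi)$ is collapsible, hence contractible. Both $\eta\psi$ and $\kappa$ send $u$ to $F_1$. Proposition \ref{prop:unipotent} gives $C(\kappa)\approx C(\eta\psi)$.
\end{proof}

\section{LSFT is determined by the Chekanov-Eliashberg DGA}\label{sec:proofs}

We now assemble the first two theorems and deduce a lifting property.

\begin{proof}[Proof of Theorem \ref{thm:model}]
Apply Proposition \ref{prop:recognize} to $\A_{SFT}(\Lambda)$. Its hypothesis holds by Theorem \ref{thm:duality}.
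\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
An equivalence reduces to a stable tame isomorphism modulo $\F^1$. For the converse, let $\B$ and $\B'$ be the thickenings of a common DGA $\A$ given by Proposition \ref{prop:linear}.

A paired stabilization adds the basis elements $\bar q_a,\bar q_b,p_a,p_b$ to $C(\kappa)$. The old basis elements span a subcomplex, which is the old cone with scalars extended. The quotient is trivial, with $d\bar q_a=\bar q_b$ and $dp_b=p_a$. By Theorem \ref{thm:duality} and Lemma \ref{lem:collapse}, we therefore have $C(\kappa_\B)\oplus T\approx T'$ for some trivial $T$ and $T'$.

The maps $\kappa_\B$ and $\kappa_{\B'}$ have the same source and target, and their values on $u$ differ by a boundary. So $C(\kappa_{\B'})\approx C(\kappa_\B)$ by Proposition \ref{prop:unipotent}. Thus the same $T$ and $T'$ work for $\B'$, and Proposition \ref{prop:recognize} yields
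\[ \B\langle T_0\oplus T\rangle\cong\DR(\A)\langle T'\rangle\cong\B'\langle T_0\oplus T\rangle. \]
For each pair of degree $i$ in $T_0\oplus T$, apply a $q$-stabilization of degree $-i$ throughout. The two ends are now obtained from $\B$ and $\B'$ by paired stabilizations, and they are still related by $\cong$. Hence $\B$ and $\B'$ are equivalent. (When $|t|\ne0$, the degree of a $p$-generator may change along the way by a multiple of $|t|$. Multiplying it by a power of $t$ at each stage maintains Ng's normalization $|p_i|+|q_i|=-1$.)
\end{proof}

\begin{Cor}\label{cor:lift}
Every DGA map $\A(\Lambda)\to\A(\Lambda')$ is induced by a morphism $\A_{SFT}(\Lambda)\to\A_{SFT}(\Lambda')$. Every $\mathbb{Z}$-graded augmentation $\A(\Lambda)\to\kk$ lifts to a filtered graded algebra map $\tilde\epsilon:\A_{SFT}(\Lambda)\to\kk[u]$ with $\tilde\epsilon\circ d=0$ and $\tilde\epsilon(F)=u$.
\end{Cor}

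\begin{proof}
Theorem \ref{thm:model}, composed with inclusions and projections, gives morphisms in both directions between $\A_{SFT}(\Lambda)$ and $\DR(\A(\Lambda))$ which induce the identity on $\A(\Lambda)$. A DGA map extends to the de Rham algebras by Lemma \ref{lem:universal}, and this proves the first claim. An augmentation extends to $\DR(\A(\Lambda))$ by $Ds\mapsto0$ and $u\mapsto u$. Gauge changes have no effect in $\kk[u]$, which vanishes in odd degrees, so the second claim follows.
\end{proof}

The second claim should be compared with \cite[Theorem 1.4]{chen}, where the existence of curved lifts of augmentations is a hypothesis.

\section{The commutative algebra}\label{sec:comm}

In this section $\kk=\C$. For a thickening $\B$, let $\B^{comm}$ be its quotient by the closed ideal generated by all commutators. For DGAs in nonnegative degrees, the comparison of de Rham theories in Steps 2 and 3 below is known from \cite{ft,bhatt}. Reeb chords can have negative degree, so we argue directly from the following classical result.

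\begin{Th}[Theorem IV.1.1 in \cite{hartshorne}]\label{thm:hartshorne}
Let $S$ be the coordinate ring of a smooth complex affine variety, let $\Omega_S$ be its algebraic de Rham complex, and let $I\subset S$ be an ideal with zero set $X$. Then the cohomology algebra of $\varprojlim_k\Omega_S/I^k\Omega_S$ is $H^*(X;\C)$.
\end{Th}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
\emph{Step 1: reduction to the de Rham algebra.} A basis change induces an isomorphism of commutative quotients. A gauge change leaves the differential on $\B^{comm}$ unchanged and alters $F$ by a boundary. After a $p$-stabilization, the commutative quotient is the product over $m\ge0$ of its parts of polynomial degree $m$ in $a$ and $b$. The derivation $h$ which sends $b$ to $a$ and the other generators to zero satisfies $dh+hd=m$ on the $m$th part. Thus only $m=0$ contributes to homology.

By Theorem \ref{thm:model} we may therefore replace $\A_{SFT}(\Lambda)$ by $\DR(\A(\Lambda))$. Let $E$ be the free graded commutative algebra on $t^{\pm1}$, the $q_i$ and the $Ds$, and let $\widehat E$ be its completion at the ideal generated by the $Ds$. Since $[u,s]$ vanishes in the quotient,
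\[ \DR(\A(\Lambda))^{comm}=\prod_{j\ge0}\widehat E\,u^j \]
as a complex. It suffices to prove that $H_*(\widehat E)\cong H^{-*}(X(\Lambda);\C)$. The product of homologies is then finite in each degree.

\emph{Step 2: removing the odd generators.} Write $v_0=t,v_1,\dots,v_l$ for the even generators of $\A(\Lambda)$ and $\xi_1,\dots,\xi_r$ for the odd ones. Put $S=\C[v_0^{\pm1},v_1,\dots,v_l]$. Let $g_i\in S$ be obtained from $\partial\xi_i$ by setting the odd generators to zero. The homogeneous ideal $I=(g_1,\dots,g_r)$ has zero set $X(\Lambda)$.

Because $ds=\partial s+Ds$, we may use $dv_j$ and $\zeta_i=d\xi_i$ as free generators of $E$ in place of the $Ds$. Then
\[ E=\Omega_S\otimes\textstyle\bigwedge[\xi]\otimes\C[\zeta], \]
and $d$ is the sum of the de Rham differential of $\Omega_S$ and the Koszul differential $\xi_i\mapsto\zeta_i$. The odd variables $\xi_i$ and $dv_j$ generate a nilpotent ideal. Modulo this ideal, $Dv_j\equiv0$ and $D\xi_i\equiv\zeta_i-g_i$. Hence $\widehat E$ is also the $J$-adic completion of $E$, where $J\subset S[\zeta]$ is generated by the $\zeta_i-g_i$.

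Let $\rho:E\to\Omega_S$ be the DGA map killing the $\xi_i$ and $\zeta_i$. It carries $J$ onto $I$. Filter both sides by the number of factors $dv_j$; these filtrations are finite. On associated graded complexes, $\rho$ is the Koszul resolution of $\Omega_S$, which is an exact sequence of finitely generated graded modules over the Noetherian ring $S[\zeta]$. By the Artin-Rees lemma, degreewise $J$-adic completion is exact on such modules. So $\rho$ induces a quasi-isomorphism from $\widehat E$ to the degreewise $I$-adic completion of $\Omega_S$.

\emph{Step 3: comparing completions.} Give $v_j$ and $dv_j$ the weight $|v_j|$, so that a $k$-form of weight $w$ has degree $w-k$. Let $i_V$ be contraction with the vector field $V=\sum|v_j|\,v_j\,\partial/\partial v_j$. Then $di_V+i_Vd=w$ on forms of weight $w$. Define $h=i_V/w$ in weight $w\ne0$ and $h=0$ in weight zero. We obtain $dh+hd=1-\pi_0$, where $\pi_0$ is the projection to weight zero.

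Both $h$ and $\pi_0$ preserve each $I^k\Omega_S$. They therefore extend both to the degreewise completion and to the ordinary completion of Theorem \ref{thm:hartshorne}. It follows that each of these is quasi-isomorphic to their common subalgebra $\varprojlim_k\pi_0(\Omega_S/I^k\Omega_S)$. On this subalgebra the degree is minus the form degree, and Theorem \ref{thm:hartshorne} finishes the proof.
\end{proof}

Normalize the HOMFLY-PT polynomial by $a\mathsf P_+-a^{-1}\mathsf P_-=z\mathsf P_0$ and $\mathsf P(\text{unknot})=1$.

\begin{Cor}
The algebra $H_*(\A^{comm}_{SFT}(\Lambda))/(u)$ is finite dimensional. Its Euler characteristic is the coefficient of $a^{-tb(\Lambda)-1}z^0$ in $\mathsf P(\Lambda)$.
\end{Cor}

\begin{proof}
By Theorem \ref{thm:comm}, this algebra is $H^{-*}(X(\Lambda);\C)$. Let $c(z)$ be the coefficient of $a^{-tb(\Lambda)-1}$ in $\mathsf P(\Lambda)$. It is the suitably normalized $2$-graded ruling polynomial \cite{rutherford}. By \cite{hr}, the number of $2$-graded augmentations to $\mathbb{F}_q$ is a polynomial in $q$, equal to $c(q^{1/2}-q^{-1/2})$ times a fixed power of $q^{1/2}$. By Katz's theorem \cite[Appendix]{hrv}, its value $c(0)$ at $q=1$ is the Euler characteristic of $X(\Lambda)$.
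\end{proof}

\section{Examples}\label{sec:examples}

We take the DGAs below from \cite{ngetn} and keep the names of their generators. Homology is computed over $\C$.

\subsection{The unknot}

For the standard unknot, $\partial a=1+t^{-1}$. The variety $X$ is a point, so the commutative LSFT homology is $\C[u]$.

The pretzel knot $P(3,-3,-4)$ has a Legendrian representative whose DGA is stable tame isomorphic to this one \cite{ngetn}. By Theorem \ref{thm:rigid}, the two LSFT algebras are equivalent. Hence LSFT does not detect the unknot.

\subsection{A Chekanov knot}

The first of Chekanov's two $m(5_2)$ knots has $|a_1|=\dots=|a_4|=1$, $|a_5|=2$, $|a_6|=-2$ and $|a_7|=|a_8|=|a_9|=0$. The nonzero differentials are
\begin{align*}
\partial a_1&=1+a_7+a_7a_6a_5, & \partial a_3&=1+a_8a_7,\\
\partial a_2&=1-a_9-a_5a_6a_9, & \partial a_4&=1+a_9a_8t^{-1}.
\end{align*}
Thus $X$ is isomorphic to $W=\{(a,b)\in\C^2:1+ab\ne0\}$. This is the complement of a smooth curve isomorphic to $\C^\times$, so its Betti numbers are $1,1,1$. The commutative LSFT homology has dimension one in degree $0$ and in each negative odd degree, dimension two in each negative even degree, and vanishes in positive degrees. This knot has only one $\mathbb{Z}$-graded augmentation, so Theorem \ref{thm:comm} would be false with the $\mathbb{Z}$-graded variety in place of $X$.

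\subsection{The trefoil}

The right-handed trefoil has $|a_1|=|a_2|=1$, $|a_3|=|a_4|=|a_5|=0$, and
\[ \partial a_1=1+a_3+a_5+a_5a_4a_3,\qquad\partial a_2=1-(a_3+a_5+a_3a_4a_5)t. \]
So $t=-1$ on $X$, and $X$ is the smooth surface $1+a+c+abc=0$. It contains the line $a=-1$, $b=1$, whose complement is $W$. The class of $d\log(1+ab)$ generates $H^1(W)$ and has nonzero residue along this line. The Gysin sequence then gives Betti numbers $1,0,1$ for $X$. Therefore
\[ H_*(\A^{comm}_{SFT})\cong\C[u,\omega]/(\omega^2),\qquad|u|=|\omega|=-2. \]

\begin{thebibliography}{99}

\bibitem{bhatt} B. Bhatt. Completions and derived de Rham cohomology. arXiv:1207.6193.

\bibitem{chekanov} Y. Chekanov. Differential algebra of Legendrian links. \emph{Invent. Math.} 150 (2002), 441--483.

\bibitem{chen} Z. Chen. $A_\infty$ Sabloff duality via the LSFT algebra. arXiv:2410.20523.

\bibitem{cq} J. Cuntz and D. Quillen. Algebra extensions and nonsingularity. \emph{J. Amer. Math. Soc.} 8 (1995), 251--289.

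\bibitem{dukic} M. Dukic. Extension of Chekanov--Eliashberg algebra using annuli. arXiv:2409.05856.

\bibitem{ees} T. Ekholm, J. Etnyre, and J. Sabloff. A duality exact sequence for Legendrian contact homology. \emph{Duke Math. J.} 150 (2009), 1--75.

\bibitem{egh} Y. Eliashberg, A. Givental, and H. Hofer. Introduction to Symplectic Field Theory. \emph{Geom. Funct. Anal.}, Special Volume, Part II (2000), 560--673.

\bibitem{ngetn} J. Etnyre and L. Ng. Legendrian contact homology in $\mathbb{R}^3$. \emph{Surveys in Differential Geometry} 25 (2022), 103--161.

\bibitem{ens} J. Etnyre, L. Ng, and J. Sabloff. Invariants of Legendrian knots and coherent orientations. \emph{J. Symplectic Geom.} 1 (2002), 321--367.

\bibitem{ft} B. Feigin and B. Tsygan. Additive K-theory and crystalline cohomology. \emph{Funct. Anal. Appl.} 19 (1985), 124--132.

\bibitem{gs} V. Ginzburg and T. Schedler. Free products, cyclic homology, and the Gauss-Manin connection. \emph{Adv. Math.} 231 (2012), 2352--2389.

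\bibitem{hartshorne} R. Hartshorne. On the de Rham cohomology of algebraic varieties. \emph{Publ. Math. IH\'ES} 45 (1975), 5--99.

\bibitem{hrv} T. Hausel and F. Rodriguez-Villegas. Mixed Hodge polynomials of character varieties, with an appendix by N. Katz. \emph{Invent. Math.} 174 (2008), 555--624.

\bibitem{hr} M. B. Henry and D. Rutherford. Ruling polynomials and augmentations over finite fields. \emph{J. Topol.} 8 (2015), 1--37.

\bibitem{kontsevich} M. Kontsevich. Formal (non)commutative symplectic geometry. In \emph{The Gelfand Mathematical Seminars, 1990--1992}, Birkh\"auser, 1993, 173--187.

\bibitem{legout} N. Legout. Calabi-Yau structure on the Chekanov-Eliashberg algebra of a Legendrian sphere. arXiv:2304.03014.

\bibitem{masabloff} J. Ma and J. Sabloff. Weak relative Calabi-Yau structures for Legendrian contact homology. arXiv:2509.02485.

\bibitem{mishachev} K. Mishachev. The $N$-copy of a topologically trivial Legendrian knot. \emph{J. Symplectic Geom.} 1 (2003), 659--682.

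\bibitem{ngres} L. Ng. Computable Legendrian invariants. \emph{Topology} 42 (2003), 55--82.

\bibitem{ng} L. Ng. Rational symplectic field theory for Legendrian knots. \emph{Invent. Math.} 182 (2010), 451--512.

\bibitem{nglinfty} L. Ng. An $L_\infty$ structure for Legendrian contact homology. arXiv:2311.14614.

\bibitem{nr} L. Ng and D. Rutherford. Satellites of Legendrian knots and representations of the Chekanov--Eliashberg algebra. \emph{Algebr. Geom. Topol.} 13 (2013), 3047--3097.

\bibitem{nrssz} L. Ng, D. Rutherford, V. Shende, S. Sivek, and E. Zaslow. Augmentations are sheaves. \emph{Geom. Topol.} 24 (2020), 2149--2286.

\bibitem{rutherford} D. Rutherford. The Thurston-Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond. \emph{Int. Math. Res. Not.} (2006), Art. ID 78591.

\bibitem{sabloff} J. Sabloff. Duality for Legendrian contact homology. \emph{Geom. Topol.} 10 (2006), 2351--2381.

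\bibitem{sivek} S. Sivek. A bordered Chekanov--Eliashberg algebra. \emph{J. Topol.} 4 (2011), 73--104.

\bibitem{wlodek} M. Wlodek. Bordered Legendrian Rational Symplectic Field Theory. arXiv:2509.07921.

\end{thebibliography}

\end{document}
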